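\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\xp}{X_\perp}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Magnetic resonances for potentials of variable sign]{Counting function of magnetic resonances for potentials of variable sign}
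\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the resonances of the 3D Schr\"odinger operator with constant magnetic field near the Landau levels. Bony, Bruneau and Raikov found their asymptotic distribution for generic electric potentials of definite sign. We remove the sign condition.

If the potential decays like $|\xp|^{-m}$ across the field, we prove a Weyl law in which the resonances concentrate along two opposite half-lines. It holds for every coupling constant if $m<2$, or at the lowest level, or if the leading coefficient has one sign, and for all coupling constants outside a polar set in general. We also treat exponentially decaying potentials. For compactly supported potentials, we show that the law $|\ln r|/\ln|\ln r|$ of the definite case can fail. The set of coupling constants for which it fails always has Hausdorff dimension zero, but it is residual for a Baire generic potential.
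\end{abstract}

\maketitle

\section{Introduction}

Near a spectral threshold, the resonances of a quantum Hamiltonian can often be described as the characteristic values of a function
\begin{equation}\label{F}
F(z)=I-\frac{A(z)}{z},
\end{equation}
that is, as the points where $F$ is not invertible. Here $A$ is compact-valued and holomorphic near $0$. Bony, Bruneau and Raikov \cite{BBR14} compared the distribution of these points with that of the eigenvalues of $A(0)$. They assumed that $A(0)$ is selfadjoint and that $I-A'(0)\Pi_0$ is invertible, $\Pi_0$ being the orthogonal projection onto $\ker A(0)$, and they showed that neither hypothesis can simply be dropped. Related comparison theorems are due to Markus and Matsaev \cite{MM}. In this article $A(0)$ is not selfadjoint.

Our motivation is the operator $H_0+V$ in $L^2(\R^3)$, where
\[
H_0=\Big(D_1+\frac b2x_2\Big)^2+\Big(D_2-\frac b2x_1\Big)^2-b+D_3^2,\qquad D_j=-i\partial_j,\quad b>0,
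\]
and $V$ is real, measurable and satisfies, with $\xp=(x_1,x_2)$ and $m_\perp,N>0$,
\begin{equation}\label{decay}
V(x)=\cO\big(\<\xp\>^{-m_\perp}e^{-N|x_3|}\big).
\end{equation}
The thresholds are the Landau levels $2bq$, $q\in\N=\{0,1,\dots\}$. Fix $q$ and a small $r_0>0$. Let $\cN(r)$ be the number of resonances $2bq+k^2$, in the sense of \cite{BBR07}, with $r<|k|\le r_0$, and put
\begin{equation}\label{W}
W(\xp)=\frac12\int_\R V(\xp,x_3)\,dx_3,\qquad \widetilde W(\xp)=\frac12\int_\R|V(\xp,x_3)|\,dx_3 .
\end{equation}
If $V$ has a definite sign and the above invertibility condition holds, \cite[Theorem 6.5]{BBR14} gives the main term of $\cN(r)$ as $r\searrow0$ in three regimes: power-like decay, exponential decay, and compact support of $\widetilde W$. The invertibility condition excludes a discrete set of coupling constants. The sign condition is what makes $A(0)$ selfadjoint.

There are analogous results for Pauli and Dirac operators \cite{Sa1} and for obstacles \cite{BS}. For perturbations of variable sign, upper bounds were obtained in \cite{BBR07}. Sambou \cite{Sa2} treated Pauli operators with anti-diagonal potentials, for which the effective perturbation is again of definite sign. Bruneau, Levitina and Miranda \cite{BLM} recently studied the singularities of the spectral shift function for potentials of variable sign. The difficulties caused by sign changes for compactly supported Toeplitz symbols are discussed by Pushnitski and Rozenblum \cite{PR}.

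Our main result, Theorem \ref{main}, deals with potentials of variable sign in the three regimes. Suppose first that $W(\xp)=(w_0(\xp/|\xp|)+o(1))|\xp|^{-m}$ at infinity, with $0<m<2m_\perp$. We prove that
\begin{equation}\label{intro}
\cN(r)=\Big(\frac{b}{4\pi}\int_{\mathbb S^1}|w_0|^{2/m}+o(1)\Big)r^{-2/m}.
\end{equation}
More precisely, the positive part of $w_0$ counts the resonances near $k\in-i\R_+$, and its negative part counts those near $k\in i\R_+$. No genericity assumption is needed if $m<2$, or $q=0$, or $w_0$ does not change sign. In the remaining case we exclude a polar set of coupling constants. The underlying abstract theorem is false without such an exclusion, but we do not know whether it is needed for $H_0+V$. For exponential decay we obtain the asymptotics of \cite{BBR14} without genericity, assuming only that $W$ has one sign and is comparable to $\widetilde W$ near infinity.

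For compact support, one could expect that the law
\begin{equation}\label{law}
\cN(r)\sim\varphi_\infty(r):=\frac{|\ln r|}{\ln|\ln r|}
\end{equation}
of the definite case holds for every $V\neq0$, since its right hand side does not depend on $V$. We disprove this in Theorem \ref{counter}. For $q=0$ and a Baire generic $V$, one has $\liminf\cN(r)/\varphi_\infty(r)=0$ for a residual set of coupling constants. On the other hand, for every $V\ne0$ and every $q$, the coupling constants for which \eqref{law} fails form a set of Hausdorff dimension zero. Thus the discrete exceptional set of \cite{BBR14} is replaced by a set which is still very thin, but may be dense and uncountable.

The use of subharmonic functions of the coupling constant to count resonances comes from Euclidean scattering; see Christiansen \cite{Ch}, Christiansen and Hislop \cite{CH}, and Dinh and Vu \cite{DV}. The removal of a part of the spectrum by a finite rank perturbation is taken from \cite{MM,BBR14}.

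Section \ref{s2} contains preliminaries. The abstract results are stated in Section \ref{s3} and proved in Sections \ref{s4} and \ref{s5}. They are applied to $H_0+V$ in Section \ref{s6}, and the counterexample is constructed in Section \ref{s7}.

\section{Characteristic values and subharmonic functions}\label{s2}

For a compact operator $T$, let $s_1(T)\ge s_2(T)\ge\cdots$ be its singular values and $n(r;T)$ the number of those larger than $r$. If $T=T^*$, let $n_\pm(r;T)$ be the number of eigenvalues of $\pm T$ larger than $r$. The Schatten classes are denoted by $\cS_p$. We refer to \cite{GK} for determinants and the classical inequalities on singular values. The letters $c,C$ denote positive constants which may change.

Characteristic values are counted with their multiplicities, see \cite{GS} or \cite[Section 2]{BBR14}. These are unchanged by invertible holomorphic factors, are the same for $I-X(z)Y(z)$ and $I-Y(z)X(z)$, and equal the orders of the zeros of the determinant when it exists. For $F$ as in \eqref{F}, let $\cN(r)$ be the number of characteristic values in $r<|z|\le r_0$. For $0<\theta<\pi/2$, let $\cN^\pm_\theta(r)$ be the number of those which also satisfy $|\arg(\pm z)|<\theta$. A half-line issued from $0$ is called \emph{tempered} if, for some $M$, $F(z)^{-1}$ exists and is $\cO(|z|^{-M})$ as $z\to0$ along it.

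Suppose that $A$ is holomorphic in $\cS_1$ and $\det F\not\equiv0$. Jensen's formula in an annulus gives
\begin{equation}\label{jensen}
\int_r^{r_0}\cN(t)\frac{dt}t=\frac1{2\pi}\int_0^{2\pi}\ln|\det F(re^{i\theta})|\,d\theta+\cO(|\ln r|),
\end{equation}
and the inequality $|\det(I+X+Y)|\le\det(I+|X|)\det(I+|Y|)$ of \cite{SS} gives
\begin{equation}\label{upper}
\ln|\det F(z)|\le\sum_j\ln\big(1+s_j(A(0))/|z|\big)+\cO(1).
\end{equation}

We shall use the following compactness theorem \cite[Theorem 4.1.9]{Ho}. Let $u_\ell$ be subharmonic in a domain and locally uniformly bounded above. Then either $u_\ell\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. Along this subsequence,
\begin{equation}\label{hartogs}
\limsup\,\sup_\Gamma(u_\ell-g)\le\sup_\Gamma(u-g)
\end{equation}
for every compact set $\Gamma$ and every $g\in C(\Gamma)$. The next lemma is a standard consequence.

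\begin{lemma}\label{cartan}
Let $\mathcal F$ be a family of subharmonic functions in a domain $U\subset\C$, locally uniformly bounded above, such that $\sup_\Gamma u\ge-C$ for a fixed compact set $\Gamma\subset U$ and all $u\in\mathcal F$.

$i)$ $\mathcal F$ is bounded in $L^1_{\rm loc}(U)$.

$ii)$ If $\mu$ is a measure with compact support in $U$ and $\mu(B(x,r))\le Cr^\alpha$ for some $\alpha>0$ and all discs, then $\mu\{u\le-\tau\}\le Ce^{-c\tau}$ for all $u\in\mathcal F$ and $\tau>0$.

$iii)$ If $u_\ell\in\mathcal F$, the set where $u_\ell\le-\ell^{1/4}$ for infinitely many $\ell$ has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Part $i)$ follows from the compactness theorem. Let $D\Subset D'\Subset U$ be discs. By $i)$ and the Riesz decomposition, $u(x)=\int_{D'}\ln|x-y|\,d\nu(y)+\cO(1)$ on $D$, with $\nu(D')\le C$. Jensen's inequality then gives
\[
\int_De^{-cu}\,d\mu\le C\sup_{y\in D'}\int_D|x-y|^{-c\nu(D')}\,d\mu(x)\le C
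\]
for small $c$, whence $ii)$. By the Borel--Cantelli lemma, the Borel set in $iii)$ is null for every such $\mu$, and Frostman's lemma concludes the proof.
\end{proof}

\section{Asymptotics of the counting function: abstract results}\label{s3}

Let $A_0$ be a compact selfadjoint operator and $S$ an operator from an auxiliary Hilbert space such that, with $c_\pm\ge0$,
\begin{equation}\label{hyp}
n_\pm(r;A_0)=(c_\pm+o(1))r^{-\rho}\quad\text{as } r\searrow0,\qquad S\in\cS_{2\sigma},\quad0<\sigma<\rho .
\end{equation}
We say that the \emph{Weyl law} holds if the characteristic values are isolated and, for all $0<\theta<\pi/2$,
\begin{equation}\label{weyl}
\cN_\theta^\pm(r)=(c_\pm+o(1))r^{-\rho},\qquad\cN(r)=(c_++c_-+o(1))r^{-\rho}.
\end{equation}

\begin{theorem}\label{A}
Assume \eqref{hyp}, and let $A(z)=A_0+SZ(z)S^*+K(z)$, where $Z$ and $K$ are holomorphic near $0$ with values in the bounded operators, and $\rank K(z)$ is bounded. The Weyl law holds in each of the following cases:

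$i)$ $\rho>1$, and $F$ is invertible at some point;

$ii)$ $c_+c_-=0$, and some non-real half-line is tempered;

$iii)$ each of the half-planes $\pm\im z>0$ contains a tempered half-line.
\end{theorem}

\begin{theorem}\label{A'}
Assume \eqref{hyp}. Let $U\subset\C$ be a domain containing $0$, and let $Z(\varkappa,z)$ be holomorphic near $U\times\{0\}$. Then the Weyl law holds for $A(z)=A_0+\varkappa SZ(\varkappa,z)S^*$ for all $\varkappa\in U$ outside a polar set.
\end{theorem}

\begin{remark}\rm
The Volterra operator $Af(x)=-i\int_0^xf$ on $L^2(0,1)$ has no non-zero eigenvalue. Its real part satisfies \eqref{hyp} with $\rho=1$ and $c_\pm=1/2\pi$. Its imaginary part has rank one and is non-positive, so all half-lines in $\im z>0$ are tempered. Hence $\rho=1$ cannot be allowed in $i)$, one half-plane is not enough in $iii)$, and the polar set in Theorem \ref{A'} may be non-empty.
\end{remark}

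In the case of rapid decay, it is the singular values of $A(0)$ which matter. Call $\varphi$ a \emph{logarithmic rate} if $\varphi(r)=\psi(|\ln r|)$, where $\psi$ is regularly varying at infinity with positive index. For a monotone function $g$, Karamata's theorem and the monotone density theorem \cite[Theorems 1.5.11 and 1.7.2]{BGT} give
\begin{equation}\label{tauber}
g(r)\sim\varphi(r)\quad\Longleftrightarrow\quad\int_r^{r_0}g(t)\frac{dt}t\sim\Phi(r):=\int_r^{r_0}\varphi(t)\frac{dt}t,
\end{equation}
and $\Phi(r)\asymp|\ln r|\varphi(r)$.

\begin{theorem}\label{B}
Let $A$ be holomorphic near $0$ with values in $\cS_1$. Assume that $A(0)-T$ has finite rank for an operator $T$ with $\im T\le0$, and that some half-line in $\im z>0$ is tempered. If $n(r;T)\sim\varphi(r)$ for a logarithmic rate $\varphi$, then $\cN(r)\sim\varphi(r)$.
\end{theorem}

\section{Proof of Theorems \ref{A} and \ref{A'}}\label{s4}

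\subsection{Reduction to a lower bound}

If $\rho>1$ we increase $\sigma$ so that $\sigma>1$. Fix $\tau>0$ with $(1+\tau)\sigma<\rho$. Let $s$ run through the sequence $2^{-\ell}$, and put $\nu_s=s^{-(1+\tau)\sigma}$. Define $S_2$ by deleting from the Schmidt expansion of $S$ the singular values larger than $s^{(1+\tau)/2}$. Write $A(z)-A_0=B=B_1+B_2$ with $B_2=S_2Z(z)S_2^*$. Then
\[
\rank B_1=\cO(\nu_s),\qquad\|B_1\|=\cO(1),\qquad\|B_2\|=\cO(s^{1+\tau}).
\]
Let $\Omega=\{1/2<|w|<3\}$. For $z/s$ in a compact subset of $\Omega\setminus\R$ and small $s$, we define
\begin{equation}\label{fs}
f_s(z)=\det\big(I-(z-A_0-B_2)^{-1}B_1\big),\qquad\text{so that}\qquad\ln|f_s(z)|\le C\nu_s|\ln s| .
\end{equation}

\begin{lemma}\label{crit}
Suppose that there are compact sets $\Gamma_\pm\subset\Omega\cap\{\pm\im w>0\}$ such that
\begin{equation}\label{low}
\liminf_{s\to0}\ s^\rho\sup_{s\Gamma_\pm}\ln|f_s|\ge0 .
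\end{equation}
Then the Weyl law holds. If $c_+c_-=0$, it suffices to have \eqref{low} for one sign.
\end{lemma}

\begin{proof}
Let $A_s=A_0{\bf 1}_{[s/4,4s]}(|A_0|)$, which has rank $\cO(s^{-\rho})$. On $s\Omega$, the operators
\[
R_0=(z-A_0+A_s)^{-1},\qquad R=(z-A_0+A_s-B_2)^{-1}
\]
are $\cO(s^{-1})$, and $R-R_0=\cO(s^{\tau-1})$. Since $R(z-A(z))=I-R(A_s+B_1)$, the characteristic values in $s\Omega$ are the zeros of $D_s=\det(I-R(A_s+B_1))$. As $RA_s=\cO(1)$, only $\cO(\nu_s)$ singular values of $R(A_s+B_1)$ exceed a fixed constant. Hence the subharmonic functions $u_s(w)=s^\rho\ln|D_s(sw)|$ are uniformly bounded above on $\Omega$.

For $z/s$ in a compact subset of $\Omega\setminus\R$ we have $D_s=\det(I-RA_s)f_s$. Moreover, $(I-R_0A_s)^{-1}=I+(z-A_0)^{-1}A_s$ is bounded, and $(R-R_0)A_s$ has norm $\cO(s^\tau)$ and rank $\cO(s^{-\rho})$. Therefore
\[
\ln|\det(I-RA_s)|=\ln|\det(I-R_0A_s)|+\cO(s^{\tau-\rho})=\ln|\det(I-A_s/z)|+\cO(s^{\tau-\rho}).
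\]
Let $\mu_0$ be the measure $\rho c_\pm|x|^{-\rho-1}dx$ on $\pm x>0$. By \eqref{hyp}, locally uniformly on $\Omega\setminus\R$,
\[
u_s(w)=u^0(w)+s^\rho\ln|f_s(sw)|+o(1),\qquad u^0(w)=\int_{1/4\le|x|\le4}\ln\Big|1-\frac xw\Big|\,d\mu_0(x).
\]
The function $u^0$ is continuous on $\Omega$ and harmonic off $\supp\mu_0$.

By \eqref{low}, $D_s\not\equiv0$ for small $s$, and every subsequence of $u_s$ has a subharmonic limit point $u$ in $L^1_{\rm loc}(\Omega)$. By \eqref{fs}, $u\le u^0$ almost everywhere, hence everywhere. By \eqref{low} and \eqref{hartogs}, $u-u^0$ vanishes at a point of $\Gamma_\pm$. The maximum principle gives $u=u^0$ on the component of $\Omega\setminus\supp\mu_0$ containing $\Gamma_\pm$. If $c_+c_-=0$, there is only one component. In all cases $u=u^0$ almost everywhere.

Thus $u_s\to u^0$ in $L^1_{\rm loc}(\Omega)$. Taking Laplacians, we see that the counting measure of the rescaled characteristic values, multiplied by $s^\rho$, converges weakly to $\mu_0$ in $\Omega$. We apply this to the annuli $t<|w|\le2$ and to their intersections with the sectors $|\arg(\pm w)|<\theta$. Their boundaries are $\mu_0$-null, and the convergence is uniform in $t\in[1,2]$ by monotonicity. Summing over the dyadic annuli gives \eqref{weyl}.
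\end{proof}

\subsection{Proof of Theorem \ref{A}}

On a tempered half-line, the identity
\[
f_s(z)^{-1}=\det\big(I+(z-A(z))^{-1}B_1\big)
\]
gives $\ln|f_s(z)|\ge-C\nu_s|\ln s|$ for $|z|=s$. By Lemma \ref{crit}, this proves $ii)$ and $iii)$.

For $i)$, put $p=\lceil\sigma\rceil$, $X=(z-A_0)^{-1}B$ and $h(z)=\ln|\det_p(I-X)|$. In each half-disc $\pm\im z>0$, the function $h$ is subharmonic, and $h\not\equiv-\infty$ by the analytic Fredholm theorem. Also
\[
h(z)\le C\|X\|_{\cS_\sigma}^\sigma\le C|\im z|^{-\sigma}.
\]
Fix $\rho'\in\,]\sigma,\rho[$ and set $z=\pm i\xi^{-1/\rho'}$. Since $\rho'>1$, we have $|\im z|\ge c|z|$ for $\re\xi>0$. Hence $\tilde h=h-C\re\xi^{\sigma/\rho'}$ is subharmonic and non-positive in a half-plane $\re\xi>\xi_0$. Fix a point there at which $\tilde h$ is finite. Seen from this point, the arc $\{|\xi|=t,\ |\arg\xi|\le\pi/4\}$ has harmonic measure at least $c/t$ in $\{\re\xi>\xi_0,\ |\xi|<t\}$ for large $t$. So the maximum of $\tilde h$ on this arc is at least $-Ct$. Taking $t=s^{-\rho'}$, we obtain
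\[
\sup_{s\Gamma_\pm}h\ge-Cs^{-\rho'},\qquad\Gamma_\pm=\{\pm ie^{i\theta};\ |\theta|\le\pi/4\}.
\]

It remains to compare $h$ with $\ln|f_s|$ on $s\Gamma_\pm$. With $X_2=(z-A_0)^{-1}B_2$, we have
\[
{\det}_p(I-X)=f_s\ {\det}_p(I-X_2)\,\exp\sum_{j=1}^{p-1}\frac1j\tr(X^j-X_2^j).
\]
Since $\|X_2\|\le1/2$, we have $\big|\ln|\det_p(I-X_2)|\big|\le C\|X_2\|^\sigma_{\cS_\sigma}\le Cs^{-\sigma}$. For $j<p$, the operator $X^j-X_2^j$ has rank $\cO(\nu_s)$ and $\cS_{\sigma/j}$ norm $\cO(s^{-j})$. By H\"older's inequality, its trace is $\cO(\nu_s^{1-j/\sigma}s^{-j})=\cO(\nu_s)$. Thus $h-\ln|f_s|=\cO(\nu_s)$, and \eqref{low} follows. \qed

\subsection{Proof of Theorem \ref{A'}}

We argue as in \cite[Lemma 5.2]{DV}. Let $U'\Subset U$ be a domain containing $0$. For small $s$, the function $\varkappa\mapsto s^\rho\ln|f_s(\pm is)|$ is subharmonic in $U'$ and vanishes at $0$. It is bounded above by $Cs^\rho\nu_s|\ln s|$, which is summable over $s=2^{-\ell}$. The sum of these functions is therefore subharmonic and not identically $-\infty$, so it is finite outside a polar set. Wherever both sums are finite, their terms tend to $0$ and \eqref{low} holds. We conclude by exhausting $U$. \qed

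\section{Proof of Theorem \ref{B}}\label{s5}

The hypothesis on $n(r;T)$ implies
\[
\sum_j\ln^+\frac{s_j(T)}r\sim\Phi(r),\qquad\sum_j\min\Big(1,\frac{s_j(T)}r\Big)=\frac1r\int_0^rn(t;T)\,dt=\cO(\varphi(r)),
\]
and the same relations for $A(0)$. Note that $\varphi(r)+|\ln r|=o(\Phi(r))$. By \eqref{upper},
\begin{equation}\label{up2}
\ln|\det F(z)|\le(1+o(1))\Phi(|z|).
\end{equation}

We now prove the opposite inequality on the tempered half-line. Put $r=|z|$ and $F_0(z)=I-T/z$. Since $\im T\le0$, we have $\|F_0(z)^{-1}\|\le|z|/\im z=:C_0$ and $F_0(ir)^*F_0(ir)\ge I+T^*T/r^2$. Hence
\[
\ln|\det F_0(ir)|\ge(1-o(1))\Phi(r).
\]
Approximating $A'(0)$ by a finite rank operator, we write $F=F_1+F_2$ for small $z$. Here $F_2$ has bounded rank and norm $\cO(1/r)$, while $F_1-F_0$ has bounded trace norm and norm at most $1/2C_0$. The singular values of $F_0(ir)F_0(z)^{-1}-I$ are at most $C\min(1,s_j(T)/r)$. Consequently
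\[
\ln\Big|\frac{\det F_0(ir)}{\det F_0(z)}\Big|\le C\varphi(r),\qquad\ln\Big|\frac{\det F_0(z)}{\det F_1(z)}\Big|\le C,\qquad\ln\Big|\frac{\det F_1(z)}{\det F(z)}\Big|\le C|\ln r|,
\]
the last bound coming from $F_1F^{-1}=I-F_2F^{-1}$. Thus $\ln|\det F(z)|\ge(1-o(1))\Phi(r)$.

Let $\varepsilon>0$. For small $r$, the subharmonic function
\[
w\longmapsto\frac{\ln|\det F(rw)|-(1+\varepsilon)\Phi(r)}{2\varepsilon\Phi(r)}
\]
is non-positive on $1/2<|w|<3$ and at least $-1$ at a fixed point. By Lemma \ref{cartan} $i)$, its mean over some circle $|w|=t\in[1,2]$ is at least $-C$, with $C$ independent of $\varepsilon$. By \eqref{jensen}, it follows that $\int_r^{r_0}\cN(t)\,dt/t\ge(1-C\varepsilon)\Phi(r)$. The matching upper bound follows from \eqref{up2}, and \eqref{tauber} ends the proof. \qed

\section{Application to magnetic resonances}\label{s6}

Let $p_j$ be the projection onto the $j$th Landau eigenspace in $L^2(\R^2)$, and $\cK=\operatorname{Ran}p_q$. Put $v=|V|^{1/2}$, and let $J$ be $1$ where $V\ge0$ and $-1$ elsewhere. We use the variable $z=ik$, so that the energy is $2bq-z^2$. Define
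\[
G(z)=p_q\otimes\frac{1-e^{z|x_3-x_3'|}}{2z}+\sum_{j\ne q}p_j\otimes\big(D_3^2+2b(j-q)+z^2\big)^{-1},
\]
where the first longitudinal operator is given by its kernel, and the others are continued from $\im(-z^2)>0$. For small $z$, $G(z)$ is holomorphic from $e^{-N|x_3|/4}L^2$ to $e^{N|x_3|/4}L^2$. Put $Q(z)=vG(z)v$, and define $L,S:L^2(\R^3)\to\cK$ by
\[
L^*f=2^{-1/2}vf,\qquad S^*f=e^{N|x_3|/4}Vf .
\]
By \eqref{decay} and \eqref{W},
\begin{equation}\label{LS}
LJL^*=p_qWp_q,\qquad LL^*=p_q\widetilde Wp_q,\qquad SS^*\le Cp_q\<\xp\>^{-m_\perp}\widetilde Wp_q .
\end{equation}
According to \cite[Propositions 6.1--6.3]{BBR14}, which require no sign condition, $Q(z)$ is compact, and the resonances near $2bq$ correspond, with multiplicities, to the characteristic values of
\[
\mathcal B(z)=J+v(H_0-2bq+z^2)^{-1}v=J+Q(z)-z^{-1}L^*L .
\]
The terms of $G(0)$ with $j\ge q$ are symmetric, and the others are boundary values of resolvents from the upper half-plane. Hence $\im Q(0)\ge0$. The Fredholm operator $J+Q(0)$ and its adjoint therefore have the same kernel. If $\Pi$ is the orthogonal projection onto it, $M(z)=J+Q(z)+\Pi$ is invertible for small $z$. We set
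\[
T=LM(0)^{-1}L^*,\qquad\text{so that}\qquad\im T\le0 .
\]

\begin{proposition}\label{red}
The resonances near $2bq$ correspond, with multiplicities, to the characteristic values of $I-A(z)/z$ in $\cK\oplus\operatorname{Ran}\Pi$, where
\[
A(z)=XM(z)^{-1}Y(z),\qquad X=\begin{pmatrix}L\\ \Pi\end{pmatrix},\qquad Y(z)=(L^*,\ z\Pi).
\]
The operator $A(0)-T$ has finite rank, and $A(z)=p_qWp_q+SZ(z)S^*+K(z)$ with $Z,K$ as in Theorem \ref{A}. The half-line $\arg z=3\pi/4$ is tempered. If $q=0$, so is $\arg z=-3\pi/4$.
\end{proposition}

\begin{proof}
The first assertion follows from $\mathcal B=M-z^{-1}YX$. Up to an operator of bounded rank, $A(z)$ equals $LM(z)^{-1}L^*$, and
\[
M^{-1}=J-J(Q+\Pi)J+J(Q+\Pi)M^{-1}(Q+\Pi)J .
\]
The terms containing an explicit factor $\Pi$ have bounded rank. Since $vJL^*=2^{-1/2}e^{-N|x_3|/4}S^*$, the operator $LJ(Q-QM^{-1}Q)JL^*$ has the form $-SZS^*$. Finally,
\[
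(I-A/z)^{-1}=I+z^{-1}X\mathcal B^{-1}Y,\qquad\mathcal B^{-1}=J-Jv(H_0+V-2bq+z^2)^{-1}vJ .
\]
The half-lines of the statement lie on the physical sheet, at energies $2bq\pm i|z|^2$, where the resolvent has norm at most $|z|^{-2}$.
\end{proof}

Now introduce a coupling constant. The set $\Sigma$ of $\varkappa\in\C$ for which $J+\varkappa Q(0)$ is not invertible is discrete, and $0\notin\Sigma$. For the potential $\varkappa V$ with real $\varkappa\notin\Sigma\cup\{0\}$, we have $\Pi=0$ and $A(z)$ equals
\begin{equation}\label{Tk}
T(\varkappa,z)=\varkappa L(J+\varkappa Q(z))^{-1}L^*=\varkappa\,p_qWp_q+\varkappa^2SZ(\varkappa,z)S^*,
\end{equation}
where $Z$ is holomorphic near $(\C\setminus\Sigma)\times\{0\}$.

We consider three types of assumptions, which correspond to (A1)--(A3) in \cite{BBR14}.

\smallskip
(B1) $W(\xp)=(w_0(\xp/|\xp|)+o(1))|\xp|^{-m}$ as $|\xp|\to\infty$, where $0<m<2m_\perp$ and $w_0$ is continuous on $\mathbb S^1$. We then put
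\begin{equation}\label{cpm}
\rho=\frac2m,\qquad c_\pm=\frac b{4\pi}\int_{\mathbb S^1}\max(\pm w_0,0)^{2/m}.
\end{equation}

(B2) $\ln\widetilde W(\xp)=-\mu|\xp|^{2\beta}(1+o(1))$ with $\mu,\beta>0$, and, for one choice of the sign, $\pm W\ge c\widetilde W$ outside a compact set. We then put
\[
\varphi_\beta(r)=\frac b2\Big(\frac{|\ln r|}\mu\Big)^{1/\beta},\qquad\frac{|\ln r|}{\ln(1+2\mu/b)},\qquad\frac\beta{\beta-1}\varphi_\infty(r)
\]
for $\beta<1$, $\beta=1$, $\beta>1$ respectively.

(B3) $V$ has compact support and does not vanish almost everywhere.

\begin{theorem}\label{main}
Let $V$ be real and satisfy \eqref{decay}, and let $q\in\N$.

$i)$ Assume {\rm (B1)}. If $m<2$, or $q=0$, or $w_0$ does not change sign, then \eqref{intro} holds and, for every $0<\theta<\pi/2$,
\[
\#\big\{\text{resonances }2bq+k^2;\ r<|k|\le r_0,\ |\arg(\pm ik)|<\theta\big\}=(c_\pm+o(1))r^{-2/m}.
\]
In the remaining case, the same formulas hold for $\varkappa V$, with $\varkappa w_0$ in place of $w_0$, for all real $\varkappa$ outside a polar set.

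$ii)$ Assume {\rm (B2)}. Then $\cN(r)\sim\varphi_\beta(r)$.

$iii)$ Assume {\rm (B3)}. Then $\cN(r)\sim\varphi_\infty(r)$ holds for $\varkappa V$, for all real $\varkappa$ outside a set of Hausdorff dimension zero.
\end{theorem}

We use the known asymptotics for bounded symbols $U\ge0$, recalled in \cite[Section 6]{BBR14}. By \cite{Ra}, $n_+(r;p_qUp_q)\sim c_+r^{-2/m}$ if $U\in C^1$ behaves as in (B1), for any $m>0$, with $w_0\not\equiv0$ and $\nabla U=\cO(\<\xp\>^{-m-1})$. By \cite{RW}, $n_+(r;p_qUp_q)\sim\varphi_\beta(r)$ if $\ln U\sim-\mu|\xp|^{2\beta}$, and $n_+(r;p_qUp_q)\sim\varphi_\infty(r)$ if $U$ is a positive multiple of the characteristic function of a disc.

\subsection{Power-like decay}

We first check that $A_0=p_qWp_q$ satisfies \eqref{hyp} with the constants \eqref{cpm}. By Weyl's inequalities we may modify $W$ by a function bounded by $\varepsilon\<\xp\>^{-m}+C_\varepsilon\<\xp\>^{-2m}$, with $\varepsilon$ arbitrarily small. So we may assume that $W=W_+-W_-$, where $W_\pm\ge0$ are smooth, homogeneous near infinity, and supported in closed cones which meet only at $0$.

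Put $T_\pm=p_qW_\pm p_q$. Clearly $n_+(r;T_+-T_-)\le n_+(r;T_+)$. The kernel of $p_q$ has Gaussian decay off the diagonal, so $W_-^{1/2}p_qW_+\<\xp\>^j$ is bounded for every $j$. Hence $n(r^2;W_-^{1/2}T_+)=o(r^{-\rho})$. Let $f=T_+g$, with $g$ in the spectral subspace $\{T_+>r\}$. After imposing $o(r^{-\rho})$ linear conditions on $g$, we have
\[
\<T_-f,f\>=\|W_-^{1/2}T_+g\|^2\le r^4\|g\|^2\le r^2\|f\|^2 .
\]
Thus $n_+(r-r^2;T_+-T_-)\ge n_+(r;T_+)-o(r^{-\rho})$. The same argument applies to $n_-$.

By \eqref{LS}, $S\in\cS_{2\sigma}$ for every $\sigma>1/m_\perp$, and $1/m_\perp<\rho$. The first part of $i)$ now follows from Proposition \ref{red} and Theorem \ref{A}. For the second part, substitute $z=\varkappa z'$ in \eqref{Tk} and apply Theorem \ref{A'} with $U=\C\setminus\Sigma$. \qed

\subsection{Exponential decay}

\begin{lemma}\label{sv}
Let $\varphi$ be a logarithmic rate. If $n(r;LL^*)\le(1+o(1))\varphi(r)$ and $n(r;T)\ge(1-o(1))\varphi(r)$, then $\cN(r)\sim\varphi(r)$.
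\end{lemma}

\begin{proof}
Horn's inequality gives $\prod_{j\le n}s_j(T)\le\prod_{j\le n}Cs_j(LL^*)$. Hence $\sum_j\ln^+(s_j(T)/r)\le(1+o(1))\Phi(r)$, and $n(r;T)\sim\varphi(r)$ by \eqref{tauber}. As $L\in\cS_2$, Theorem \ref{B} applies to the function $A$ of Proposition \ref{red}.
\end{proof}

The first hypothesis of the lemma holds under (B2) with $\varphi=\varphi_\beta$, and under (B3) with $\varphi=\varphi_\infty$. To check the second one, we use the orthogonal basis
\[
\psi_j=e^{-|\zeta|^2/2}(\bar\zeta-\partial_\zeta)^q\zeta^j,\qquad\zeta=\sqrt{b/2}\,(x_1+ix_2),\quad j\in\N,
\]
of $\cK$, for which $\|\psi_j\|^2$ is a constant multiple of $j!$.

Assume (B2), and let $U=\exp(-\mu'|\xp|^{2\beta})$ with $\mu'>\mu$. By Proposition \ref{red} and \eqref{LS}, there is $R$ such that, on a subspace of finite codimension,
\[
\pm\re T\ge p_q\big(\pm W-C\<\xp\>^{-m_\perp}\widetilde W\big)p_q\ge p_q\big(U-C{\bf 1}_{|\zeta|\le R}\big)p_q .
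\]
Toeplitz operators with radial symbols are diagonal in the basis $\psi_j$. For $j\ge q$, $\psi_j$ is the product of $\zeta^{j-q}e^{-|\zeta|^2/2}$ and a polynomial of degree $q$ in $|\zeta|^2$. All norms on these polynomials are equivalent, so
\[
\int_{|\zeta|\le R}|\psi_j|^2\le C4^{-j}\int_{2R\le|\zeta|\le3R}U|\psi_j|^2 .
\]
Thus $\pm\re T\ge\frac12p_qUp_q$ on a subspace of finite codimension, and $n(r;T)\ge n_+(2r;p_qUp_q)-\cO(1)$. Letting $\mu'\searrow\mu$, we obtain $ii)$ from Lemma \ref{sv}. \qed

\subsection{Compact support}

Here $W$ may vanish identically, and we use the second order term in $\varkappa$.

\begin{lemma}\label{born}
Assume {\rm (B3)}. There are $C,d$ such that, for every $n\ge1$ and all $\alpha$ in a subspace of $\C^n$ of codimension at most $d$, the function $f=\sum_{j<n}\alpha_j\psi_j$ satisfies
\[
\re\<G(0)Vf,Vf\>\ge C^{-n}|\alpha|^2 .
\]
\end{lemma}

\begin{proof}
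Let $\chi\in C_0^\infty$ equal $1$ near $\supp V$, and put $R=(H_0+1)^{-1}$. On compactly supported functions we have $(H_0-2bq)G(0)=I$, and so $(H_0+1)(G(0)-R)=(2bq+1)G(0)$. The same holds for $G(0)^*$. By elliptic regularity, $\chi(G(0)-R)\chi$ and its adjoint map $L^2$ to $H^4$. By interpolation this operator maps $H^{-2}$ to $H^2$, and hence is compact from $H^{-1}$ to $H^1$. For $g$ supported in $\supp V$ we have $\<Rg,g\>\ge c\|g\|_{H^{-1}}^2$. Therefore $\re\<G(0)g,g\>\ge\frac c2\|g\|^2_{H^{-1}}$ for such $g$ in a subspace of finite codimension $d$. It remains to show that $\|Vf\|_{H^{-1}}\ge C^{-n}$ whenever $|\alpha|=1$.

Let $\chi_h=h^{-3}\chi_1(\cdot/h)$ be a smooth compactly supported approximate identity. By the theorems of Lebesgue and Egorov, there is a bounded set $E\subset\R^3$ of positive measure on which $|V*\chi_h|\ge c$ for all small $h$. The function $e^{|\zeta|^2/2}f$ is a polynomial of degree less than $n+q$, in which the coefficient of $\bar\zeta^q\zeta^j$ is $\alpha_j$. The Remez inequality of \cite{BG} states that the supremum of a polynomial of degree $n$ on a ball is at most $C^n$ times its supremum on a fixed subset of positive measure. Hence $|f(x)|\ge C_1^{-n}$ at some $x\in E$, while $|\nabla f|\le C_1^n$ near $E$. For $h=C_2^{-n}$ with $C_2$ large, we obtain
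\[
|(Vf)*\chi_h(x)|\ge cC_1^{-n}-ChC_1^n\ge\tfrac c2C_1^{-n}.
\]
Since $\|\chi_h\|_{H^1}\le Ch^{-5/2}$, the lemma follows.
\end{proof}

We now prove $iii)$. The matrix $\mathcal M_n(\varkappa)=(\<T(\varkappa,0)\psi_j,\psi_{j'}\>)_{j,j'<n}$ is holomorphic in $\C\setminus\Sigma$, with norm at most $C^n$ on each compact subset. For small $t>0$ and $f$ as in Lemma \ref{born}, formula \eqref{Tk} gives
\[
\re\<T(it,0)f,f\>=\frac{t^2}2\re\<G(0)Vf,Vf\>+\cO(t^3C^n|\alpha|^2).
\]
Taking $t=C_3^{-n}$ with $C_3$ large, we find that $\mathcal M_n(it)$ has $n-d$ singular values larger than $C^{-n}$. So one of the minors of order $n-d$ of $\mathcal M_n$, say $\Delta_n$, satisfies $|\Delta_n(it)|\ge C^{-n^2}$.

Lemma \ref{cartan} thus applies to the functions $n^{-2}\ln|\Delta_n|$. Take $n=n_\ell=\lfloor\exp\sqrt\ell\rfloor$. For $\varkappa$ outside a set of dimension zero and large $\ell$, we get $|\Delta_n(\varkappa)|\ge\exp(-2n^2\sqrt{\ln n})$. Fix $\varepsilon\in\,]0,1[$ and let $j=\lfloor(1-\varepsilon)n\rfloor$. Since
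\[
|\Delta_n|\le C^{n^2}s_j(\mathcal M_n)^{n-d-j},\qquad s_j(\mathcal M_n)\le Cn!\,s_j(T(\varkappa,0)),
\]
we obtain $\ln s_j(T(\varkappa,0))\ge-(1+o(1))n\ln n$. As $n_{\ell+1}/n_\ell\to1$ and $\varepsilon$ is arbitrary, this means that $n(r;T(\varkappa,0))\ge(1-o(1))\varphi_\infty(r)$. For real $\varkappa$, Lemma \ref{sv} concludes the proof. \qed

\section{Necessity of the exceptional set}\label{s7}

In this section $q=0$. Let $\cC_R=\{|\xp|<R,\ |x_3|<R\}$, fix $\cC=\cC_{R_*}$, and let $C_0(\cC)$ be the Banach space of real continuous functions on $\R^3$ which vanish outside $\cC$.

\begin{theorem}\label{counter}
For every $V$ in a dense $G_\delta$ subset of $C_0(\cC)$, there is a dense $G_\delta$ set of $\varkappa\in\R$ for which the resonances of $H_0+\varkappa V$ near $0$ satisfy
\[
\liminf_{r\searrow0}\frac{\cN(r)}{\varphi_\infty(r)}=0 .
\]
\end{theorem}

In particular, the exceptional set in Theorem \ref{main} $iii)$ cannot be taken countable.

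\subsection{Reduction of the problem}

After a dilation we may assume $b=2$. Then $\zeta=x_1+ix_2$ and $\psi_j=\zeta^je^{-|\zeta|^2/2}$. Let $G$ be the compression of $G(0)$ to $L^2(\cC)$. It is selfadjoint and Hilbert--Schmidt. Off the diagonal its kernel solves an elliptic equation with analytic coefficients in $(x,x')$, so it is real analytic there. For $h=|x_3-x_3'|>0$ it equals
\begin{equation}\label{green}
G(x,x')=\frac1\pi e^{\zeta\bar\zeta'-(|\zeta|^2+|\zeta'|^2)/2}\Big(-\frac h2+\sum_{j\ge1}{\rm L}_j(|\zeta-\zeta'|^2)\frac{e^{-2\sqrt jh}}{4\sqrt j}\Big),
\end{equation}
where ${\rm L}_j$ are the Laguerre polynomials. Call a real $V\in L^\infty(\cC)$ \emph{regular} if $I+GV$ is invertible, that is, if $1\notin\Sigma$. The operator $T=T_V$ is then given by
\[
2\<T_Vf,g\>=\<V(I+GV)^{-1}f,g\>_{L^2(\cC)},\qquad f,g\in\cK .
\]

\begin{proposition}\label{kill}
Let $V_0$ be regular with compact support in $\cC$, and let $0<\lambda<1$. For large $n$ there are regular potentials $V_n$ with compact support in $\cC$ such that $\|V_n-V_0\|_\infty\to0$ and
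\[
\<T_{V_n}\psi_j,\psi_k\>=0,\qquad\lambda n\le j,k<n .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $r_n=n!^{-1/3}$. Let $\mathcal U_\ell$ be the open set of regular $V\in C_0(\cC)$ such that $s_{\lceil n/\ell\rceil}(T_V)<r_n$ for some $n\ge\ell$. If $\Pi_n$ is the orthogonal projection onto the span of $\psi_0,\dots,\psi_{n-1}$, then
\begin{equation}\label{tail}
\|T_V-\Pi_nT_V\Pi_n\|\le C^n/\sqrt{n!},
\end{equation}
locally uniformly in $V$. Since $\Sigma$ is discrete, the regular potentials with compact support in $\cC$ are dense in $C_0(\cC)$. Apply Proposition \ref{kill} to one of them, with $\lambda=1/(3\ell)$. Then $\Pi_nT_{V_n}\Pi_n$ has rank at most $2\lceil\lambda n\rceil$, and so $s_{\lceil n/\ell\rceil}(T_{V_n})<r_n$ for large $n$. This strict inequality and the regularity survive a mollification of $V_n-V_0$. Indeed, $G$ and the restriction map $\cK\to L^2(\cC)$ are compact, so $GV$ and $T_V$ are norm continuous under bounded almost everywhere convergence of $V$. Hence $\mathcal U_\ell$ is dense.

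Let $V\in\bigcap_\ell\mathcal U_\ell$, and let $n$ correspond to $\ell$. By \eqref{jensen}, \eqref{upper} and \eqref{tail},
\[
\frac12|\ln r_n|\,\cN(\sqrt{r_n})\le\sum_j\ln\Big(1+\frac{s_j(T_V)}{r_n}\Big)+C|\ln r_n|\le\Big(\frac n\ell+C\Big)|\ln r_n| .
\]
Since $\varphi_\infty(\sqrt{r_n})\sim n/6$, the lower limit in the theorem vanishes for $V$. Finally, by Baire's theorem, the potentials $V$ such that $\varkappa V\in\bigcap_\ell\mathcal U_\ell$ for all rational $\varkappa\ne0$ form a dense $G_\delta$ set. For each of them, $\{\varkappa\in\R;\ \varkappa V\in\bigcap_\ell\mathcal U_\ell\}$ is a dense $G_\delta$ set.
\end{proof}

The rest of the section proves Proposition \ref{kill}. On a circle surrounding $\supp V_0$, the functions $\psi_j$, $j\ge\lambda n$, are exponentially larger than on $\supp V_0$. So it is enough to produce an arbitrary, exponentially small Hermitian form by means of a potential located near such circles. The term linear in the potential does this for the part of the form which couples nearby points. Distant points will be coupled through the quadratic term.

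Choose $R_0<R<R_*$ with $\supp V_0\subset\cC_{R_0}$, and put
\[
\varepsilon=e^{-\delta n},\qquad\delta=\frac\lambda4\ln\frac R{R_0}.
\]
A small $\eta>0$, depending only on $\delta$ and $R$, will be fixed in Lemma \ref{near}. We write $\Lambda$ for a bound of the form $\exp(n^{2/3}(\ln n)^C)$, and $\fo$ for a bound of the form $C\exp(-cn^{9/10})$. Both may change from line to line.

\subsection{Point sources}

Let $l=\lceil n^{2/3}\rceil$. Let $\cD$ be the Hilbert space of differential operators with orthonormal basis $\partial_{\bar\zeta}^\alpha\partial_3^\gamma$, $0\le\alpha\le l$, $1\le\gamma\le l$. These operators commute with multiplication by polynomials in $\zeta$, and $d=\dim\cD=l(l+1)$ is much larger than $n$. We write $\bar a$ for the complex conjugate of the operator $a\in\cD$. Put
\[
G_t=G-tGV_0(I+tGV_0)^{-1}G,\qquad\Gamma_t(x,x')=e^{-(|\zeta|^2+|\zeta'|^2)/2}G_t(x,x'),
\]
and
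\[
x_j^\pm=\big(tR\cos(2\pi j/n),\,tR\sin(2\pi j/n),\,\pm R\big),\qquad1\le j\le n .
\]
Define operators $\Theta_{jk}^\pm$ on $\cD$, with $j\ne k$ for the lower sign, by
\[
\<\Theta^\pm_{jk}a,a'\>=\big(\overline{a'}_{x}\,a_{x'}\Gamma_t\big)(x_j^\pm,x_k^-).
\]

\begin{lemma}\label{channels}
For large $n$, there is $t\in[1-1/n,1]$ such that $s_{2n+1}(\Theta^+_{jk})\ge\Lambda^{-1}$ for all $j,k$.
\end{lemma}

\begin{proof}
Let $U$ be a small complex neighborhood of $[0,1]$ from which we remove the discrete set where $I+tGV_0$ is not invertible. It contains $0$ and $1$. The planes $x_3=\pm R$ are disjoint from each other and from $\supp V_0$. Hence $\Theta^+_{jk}$ is holomorphic in $t\in U$, and Cauchy's inequalities give $\|\Theta_{jk}^+\|\le l^{Cl}$ locally uniformly in $U$.

For $t=0$ all the points lie on the axis. Only $\partial_\zeta$ and $\partial_{\bar\zeta'}$ occur among the transverse derivatives, so we may set $\bar\zeta=\zeta'=0$ in \eqref{green}. With $w=\zeta\bar\zeta'$, Kummer's identity reads $e^w{\rm L}_j(-w)=\sum_\alpha\binom{j+\alpha}\alpha w^\alpha/\alpha!$. Write $a=\sum_\alpha\partial_{\bar\zeta}^\alpha a_\alpha(\partial_3)$, and let $a'$ be obtained from $a$ by changing $\partial_3$ to $-\partial_3$. Then
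\[
\<\Theta^+a,a'\>=\frac1\pi\sum_{\alpha=0}^l\sum_{j\ge1}\frac{(j+\alpha)!}{j!}\,\frac{e^{-4R\sqrt j}}{4\sqrt j}\,|a_\alpha(2\sqrt j)|^2\ge l^{-Cl}|a|^2 .
\]
The inequality follows from $a_\alpha(0)=0$ and Lagrange interpolation at the points $2\sqrt j$, $0\le j\le l$. So $|\det\Theta^+_{jk}|\ge l^{-Cld}$ at $t=0$.

Apply Lemma \ref{cartan} $ii)$ to the functions $(dl\ln l)^{-1}\ln|\det\Theta^+_{jk}|$, with Lebesgue measure on a small fixed interval around $1$ and $\tau=(\ln n)^2$. The union of the $n^2$ exceptional sets has measure $o(1/n)$. For $t\in[1-1/n,1]$ outside this union, $|\det\Theta_{jk}^+|\ge\Lambda^{-d}$. Since $\|\Theta^+_{jk}\|\le\Lambda$ and $d\ge4n$, the lemma follows.
\end{proof}

We fix this $t$, and put $\varrho=tR$ and $\zeta_j=\varrho e^{2\pi ij/n}$. A pair $(j,k)$ is \emph{far} if $|\zeta_j-\zeta_k|\ge\eta$, and \emph{near} otherwise.

\begin{lemma}\label{gibbs}
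There are $a_k,h_{jk}\in\cD$, of norm at most $\Lambda$, such that
\[
|\<\Theta^-_{jk}a_k,a_j\>|\le n^2e^{-n}\quad\text{for far pairs},\qquad\<\Theta^+_{jk'}a_{k'},h_{jk}\>=\delta_{kk'}\quad\text{for all }j,k,k' .
\]
\end{lemma}

\begin{proof}
Choose $(a_1,\dots,a_n)\in\cD^n$ at random, with density proportional to
\[
\exp\Big(-\sum_k|a_k|^2-e^{2n}\sum_{j<k\text{ far}}|\<\Theta^-_{jk}a_k,a_j\>|^2\Big).
\]
Fix $k$ and condition on the other vectors. Since $(\Theta^-_{jk})^*=\Theta^-_{kj}$, the vector $a_k$ is then a centered complex Gaussian with covariance $(I+e^{2n}\sum_j\omega_j^*\omega_j)^{-1}$, where $\omega_j=\<\Theta^-_{jk}\,\cdot\,,a_j\>$ and $(j,k)$ is far. Thus ${\mathbb E}|a_k|^2\le d$ and ${\mathbb E}|\omega_j(a_k)|^2\le e^{-2n}$. By Markov's inequality, with probability $1-o(1)$, all $|a_k|$ are at most $n^2$ and the first assertion holds.

For the second one we estimate the distance of a random vector to a subspace, as is usual for random matrices \cite{RV}. The above covariance dominates the projection $\pi_1$ onto $\bigcap_j\ker\omega_j$. Fix $j$, and let $\pi_2$ be the projection onto the orthogonal complement of the vectors $\Theta^+_{jk'}a_{k'}$, $k'\ne k$. Both projections have corank at most $n$, so $\|\pi_2\Theta^+_{jk}\pi_1\|\ge s_{2n+1}(\Theta^+_{jk})\ge\Lambda^{-1}$. Hence some component of $\pi_2\Theta^+_{jk}a_k$ is a complex Gaussian of variance at least $\Lambda^{-2}$, and
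\[
{\mathbb P}\big(|\pi_2\Theta^+_{jk}a_k|\le n^{-2}\Lambda^{-1}\big)\le n^{-4}.
\]
With probability $1-o(1)$, none of these $n^2$ events occurs. We then take $h_{jk}=\pi_2\Theta^+_{jk}a_k/|\pi_2\Theta^+_{jk}a_k|^2$.
\end{proof}

\subsection{Realization by real potentials}

Let $E$ be the span of the monomials $\zeta^j$, $\lambda n\le j<n$, with the norm $\|P\|=\max_{|\zeta|=\varrho}|P|$. For $P\in E$ and large $n$, the maximum principle gives
\begin{equation}\label{size}
|P|\le C\|P\|\quad\text{for }|\zeta|\le\varrho+2/n,\qquad|P|\le\varepsilon^2\|P\|\quad\text{on }\supp V_0 .
\end{equation}
By analyticity and compactness, there is $\eta_1\in\,]0,\eta]$, independent of $n$, with the following property. The function $\Gamma_t$ is holomorphic and uniformly bounded in the complex polydiscs of radius $\eta_1$ around all the points $(x_j^+,x_k^-)$, and around $(x_j^-,x_k^-)$ for far pairs.

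\begin{lemma}\label{real}
For each point $x_j^\pm$ there is an $\R$-linear map $a\mapsto\cV_j^\pm(a)$ from $\cD$ to the real bounded functions supported in $\{|x-x_j^\pm|\le\eta_1/10,\ |\zeta|\le\varrho+2/n,\ |x_3|\le R+1/n\}$, such that $\|\cV_j^\pm(a)\|_\infty\le\Lambda|a|$, $\int\cV_j^\pm(a)\,dx_3=0$, and
\[
\Big|\int\cV_j^\pm(a)\,PY\,dx-P(\zeta_j)\,(aY)(x_j^\pm)\Big|\le\fo\,|a|\,\|P\|\sup|Y|
\]
for all $P\in E$ and all $Y$ holomorphic in the complex polydisc of radius $\eta_1$ around $x_j^\pm$.
\end{lemma}

\begin{proof}
By Markov's inequality for polynomials and the Hahn--Banach theorem, there are functions $\chi_\gamma$ supported in $[-1/n,1/n]$, bounded by $n^{C(\gamma+1)}$, such that $\int\chi_\gamma\Psi=\Psi^{(\gamma)}(0)$ for polynomials of degree at most $2n$. Expanding $a$ in real derivatives and taking tensor products, we get a complex function $u$, linear in $a$, supported in the cube of side $2/n$ centered at $x_j^\pm$. It satisfies $\|u\|_\infty\le\Lambda|a|$ and $\int u\Psi=(a\Psi)(x_j^\pm)$ for polynomials $\Psi$ on $\R^3$ of degree at most $2n$. Also $\int u\,dx_3=0$, because $a$ is divisible by $\partial_3$.

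We cannot simply take $2\re u$, since $\bar u$ would contribute. We eliminate this contribution by an angular filter. Let $\mathsf R_\theta$ be the rotation $\zeta\mapsto e^{i\theta}\zeta$, put $M=\lfloor\lambda n/2\rfloor$ and $\eta_2=\min(1,\eta_1/(20R))$, and define
\[
\phi(\theta)=\frac1{2\pi}\cos^{2M}\Big(\frac\theta2\Big)\sum_{\gamma=1}^{3n}e^{-i\gamma\theta},\qquad\cV_j^\pm(a)=2\re\int_{|\theta|\le\eta_2}\phi(\theta)\,u\circ\mathsf R_{-\theta}\,d\theta .
\]
Only the last estimate needs a proof. Normalize $|a|=\|P\|=\sup|Y|=1$. Let $Y_0$ be the Taylor polynomial of $Y$ at $x_j^\pm$ of degree $M'=\lfloor n^{9/10}\rfloor$. Then $|Y-Y_0|\le\fo$ on the support of $\cV_j^\pm(a)$, $|Y_0|\le C^{M'}$ on $\cC$, and $aY_0=aY$ at $x_j^\pm$. So we may replace $Y$ by $Y_0$. Since $|\phi|\le Ce^{-cn}$ for $\eta_2\le|\theta|\le\pi$, we may then extend the $\theta$-integral to $[-\pi,\pi]$, with an error $\fo$.

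Now $\int_{-\pi}^\pi\phi(\theta)e^{i\gamma\theta}d\theta$ equals $1$ for $M<\gamma\le3n-M$, and $0$ for $\gamma\le-M$. The polynomial $\Psi=PY_0$ has degree at most $2n$, and its angular frequencies lie in $[\lambda n-M',n+M']$. Hence
\[
\int_{-\pi}^\pi\phi(\theta)\,\Psi\circ\mathsf R_\theta\,d\theta=\Psi,\qquad\int_{-\pi}^\pi\overline{\phi(\theta)}\,\Psi\circ\mathsf R_\theta\,d\theta=0 .
\]
The modified integral therefore equals $\int u\Psi=P(\zeta_j)(aY)(x_j^\pm)$.
\end{proof}

For a Hermitian $n\times n$ matrix ${\bf c}$ with $|{\bf c}|=\max|c_{jk}|\le1$, put
\[
V^-=\sum_k\cV_k^-(a_k),\qquad V^+({\bf c})=\sum_j\cV_j^+\Big(\frac12\sum_k\overline{c_{jk}}\,h_{jk}\Big).
\]
For $P_1,P_2\in E$ write $f_\nu=P_\nu e^{-|\zeta|^2/2}$, and define Hermitian forms on $E$ by
\begin{gather*}
[{\bf c}]=\sum_{j,k}c_{jk}P_1(\zeta_k)\overline{P_2(\zeta_j)},\qquad\fq[V]=\<G_tVf_1,Vf_2\>,\\
\fq_{\rm near}=\sum_{(j,k)\text{ near}}\<G_t\cV_k^-(a_k)f_1,\cV_j^-(a_j)f_2\> .
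\end{gather*}
Apply Lemma \ref{real} in each variable of $\Gamma_t$, and use Lemma \ref{gibbs}. The far pairs contribute $\cO(\fo)$ to $\fq[V^-]$, and each of the two cross terms between $V^-$ and $V^+({\bf c})$ equals $\frac12[{\bf c}]+\cO(\fo)$. Since $\|V^+({\bf c})\|_\infty\le\Lambda|{\bf c}|$, we obtain, in the norm of forms on $E$,
\begin{equation}\label{quad}
\fq[V^-+V^+({\bf c})]=\fq_{\rm near}+[{\bf c}]+\cO(\fo+\Lambda|{\bf c}|^2).
\end{equation}

\begin{lemma}\label{near}
If $\eta$ is small enough, then for large $n$ there is a real function $V^\circ$, supported in $\{|\zeta|\le\varrho,\ 0\le x_3\le R\}$, such that $\|V^\circ\|_\infty\le\varepsilon^{-1/2}$ and $\<V^\circ f_1,f_2\>=\fq_{\rm near}$.
\end{lemma}

\begin{proof}
The form $\fq_{\rm near}$ is the integral of $P_1(\zeta')\overline{P_2(\zeta)}$ against a Hermitian kernel of $L^1$ norm at most $\Lambda$, supported where $|\zeta-\zeta'|\le2\eta$ and $|\zeta|,|\zeta'|\le\varrho+2/n$. It thus defines a linear functional on the polynomials $\Psi(\zeta,\bar\zeta)$ of degree less than $n$ in each variable, real on real polynomials. Viewed as a polynomial in $(x_1,x_2)$, $\Psi$ is evaluated only at complex points within $3\eta$ of the real disc $D=\{|\zeta|\le\varrho\}$.

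Every point of $D$ lies in a square inscribed in $D$. On this square, use in each variable the Bernstein bound for the growth of a polynomial off an interval, and then Markov's inequality. At the complex points in question we get
\[
|\Psi|\le e^{C_Rn\sqrt\eta}\sup_D|\Psi|\le Cn^4e^{C_Rn\sqrt\eta}\|\Psi\|_{L^1(D)},
\]
where $C_R$ depends only on $R$. By the Hahn--Banach theorem, the functional is represented by a real function $W^\circ$ on $D$, bounded by $\Lambda e^{C_Rn\sqrt\eta}$. We fix $\eta$ with $C_R\sqrt\eta<\delta/2$, and take $V^\circ=R^{-1}e^{|\zeta|^2}W^\circ\,{\bf 1}_{[0,R]}(x_3)$.
\end{proof}

\subsection{Proof of Proposition \ref{kill}}

Put
\[
V=tV_0+V_1,\qquad V_1=\varepsilon\big(V^-+V^+({\bf c})\big)+\varepsilon^2V^\circ .
\]
Then $\|V_1\|_\infty\le\Lambda\varepsilon$, so $V$ tends to $V_0$ uniformly and is regular for large $n$. The resolvent identity gives
\[
V(I+GV)^{-1}=tV_0(I+tGV_0)^{-1}+(I+tV_0G)^{-1}V_1(I+G_tV_1)^{-1}(I+tGV_0)^{-1}.
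\]
Let $\|P_1\|=\|P_2\|=1$. All the potentials vanish for $|\zeta|>\varrho+2/n$, so we may replace $f_\nu$ by $0$ there. By \eqref{size}, we then have $\|f_\nu\|_{L^2(\cC)}\le C$ and $(I+tGV_0)^{-1}f_\nu=f_\nu+\cO(\varepsilon^2)$, and the first term above contributes $\cO(\varepsilon^4)$. Therefore
\[
2\<T_Vf_1,f_2\>=\<V_1f_1,f_2\>-\fq[V_1]+\cO(\Lambda\varepsilon^3).
\]
Since $\int V^\pm dx_3=0$, Lemma \ref{near} gives $\<V_1f_1,f_2\>=\varepsilon^2\fq_{\rm near}$. Moreover $\fq[V_1]=\varepsilon^2\fq[V^-+V^+({\bf c})]+\cO(\Lambda\varepsilon^{5/2})$. By \eqref{quad},
\begin{equation}\label{final}
2\<T_Vf_1,f_2\>=\varepsilon^2\big({\mathfrak r}_{\bf c}-[{\bf c}]\big),\qquad\|{\mathfrak r}_{\bf c}\|\le\fo+\Lambda|{\bf c}|^2,
\end{equation}
where ${\mathfrak r}_{\bf c}$ is a Hermitian form on $E$ which depends continuously on ${\bf c}$.

Let $e_k=n^{-1}\sum_{\lambda n\le j<n}(\zeta/\zeta_k)^j\in E$. Then $\|e_k\|\le1$, and $P=\sum_kP(\zeta_k)e_k$ for every $P\in E$. By \eqref{final}, the continuous map ${\bf c}\mapsto({\mathfrak r}_{\bf c}(e_k,e_j))_{j,k}$ sends the ball $|{\bf c}|\le1/(2\Lambda)$ of Hermitian matrices into itself for large $n$. By Brouwer's theorem it has a fixed point. For this ${\bf c}$ we have $[{\bf c}]={\mathfrak r}_{\bf c}$ on $E$, and $V_n=V$ has the required properties. \qed

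\end{document}
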